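\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[colorlinks = true,linktoc = page]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{note}{Note}

\numberwithin{equation}{section}

\newcommand{\Symb}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leng}{\mathcal{L}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\TV}{\mathrm{TV}}

\title[Weak spatial mixing and pressure approximation]{Weak spatial mixing suffices for periodic points\\and pressure approximation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a nearest-neighbour interaction on $\Z^2$ with arbitrary hard constraints, we prove that exponential weak spatial mixing alone implies that the pressure can be approximated to within $\epsilon$ in time polynomial in $1/\epsilon$. Earlier general results of D. Gamarnik and D. Katz, B. Marcus and R. Pavlov, and R. Brice\~no require strong spatial mixing together with a combinatorial condition on the support. We show that the pressure on a cylinder of circumference $n$ converges exponentially fast to the pressure on the plane. That the cylinder carries any configuration at all follows from a second theorem: weak spatial mixing at rate $O(n^{-\beta})$ with $\beta>2$, or a filling property with gap $O(n^{\gamma})$ with $\gamma<1/2$, forces a $\Z^2$ shift of finite type to have periodic points. For monotone interactions, weak spatial mixing can replace strong spatial mixing in every dimension.
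\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper asks how much mixing is needed in order to compute the \emph{topological pressure} of a lattice model efficiently. The models are nearest-neighbour (n.n.) interactions on $\Z^d$, and they may have hard constraints. For $d \geq 2$ some hypothesis is unavoidable, since the entropy of a shift of finite type (SFT) can be uncomputable \cite{hm}. Two hypotheses are standard. \emph{Weak spatial mixing (WSM)} says that a boundary condition has little effect far from the boundary, and is a quantitative form of uniqueness of the Gibbs measure. \emph{Strong spatial mixing (SSM)} asks in addition that a change in the boundary condition have little effect far from the change, even at sites next to the boundary.

The general algorithms for pressure have used the stronger hypothesis. D. Gamarnik and D. Katz \cite{gk} expressed the pressure through the probability of one letter given its lexicographic past, assuming SSM and a safe symbol. B. Marcus and R. Pavlov \cite{mp-int} replaced the safe symbol by single-site fillability. R. Brice\~no \cite{briceno} replaced that by \emph{topological strong spatial mixing (TSSM)}. Under TSSM and exponential SSM he obtained accuracy $\epsilon$ in time $e^{O((\log(1/\epsilon))^{d-1})}$, which is polynomial in $1/\epsilon$ when $d=2$. Some particular planar models outside the uniqueness region are treated in \cite{abmp}. This approach conditions on the neighbours of the site of interest, so WSM gives no control over it.

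The difference matters most when there are hard constraints. Without them, WSM on $\Z^2$ implies SSM for squares, by a theorem of F. Martinelli, E. Olivieri and R. Schonmann \cite{mos}. With them, SSM can fail for combinatorial reasons alone. For example, Brice\~no showed that no Markov random field supported on the proper $4$-colourings of $\Z^2$ satisfies SSM, although this model is expected to be disordered \cite{ss}.

We show that in the plane neither SSM nor any combinatorial condition is needed. WSM is understood in total variation and over all globally admissible boundary conditions (Definition \ref{wsm}). Our results are:
\begin{enumerate}
\item (Theorem \ref{periodic} and Corollary \ref{perCor}.) A n.n. interaction on $\Z^2$ satisfying WSM at rate $O(n^{-\beta})$, $\beta>2$, admits periodic points. So does every non-empty $\Z^2$ SFT with filling gap $O(n^\gamma)$, $\gamma<1/2$.
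\item (Theorem \ref{planeRep}.) If a n.n. interaction $\Phi$ on $\Z^2$ satisfies WSM at rate $Ce^{-\alpha n}$, and $T_n$ is its transfer matrix on the cylinder of circumference $n$, then
\begin{equation}
P(\Phi) = \frac{1}{n}\log\rho(T_n) + O\left(e^{-\alpha n/16}\right).
\end{equation}
\item (Theorem \ref{algorithm}.) Under the same hypothesis, $P(\Phi)$ can be computed to within $\epsilon$ in time $\mathrm{poly}(1/\epsilon)$. For monotone interactions on $\Z^d$, such as the hard-core and Widom--Rowlinson models, exponential WSM gives time $e^{O((\log(1/\epsilon))^{d-1})}$ in every dimension.
\end{enumerate}

The first result should be compared with the theorem of S. Lightwood \cite{lightwood} that strongly irreducible $\Z^2$ SFTs have periodic points. Its pigeonhole argument was extended by S. Gangloff and M. Sablik \cite{gs} to block gluing with gap $o(\log n)$, while a linear gap allows aperiodic examples \cite{gs,st}. The argument compares cross-sections of a long strip, and it stops working once the gap reaches a large multiple of $\log n$. That is the gap which exponential WSM provides. We get past this point by first making many cross-sections agree outside a very thin Cantor-like set. This uses filling, a stronger hypothesis than block gluing.

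The second result comes from cutting the cylinder into two arcs and applying inclusion--exclusion to their entropies. The entropies of the cuts are hard to compute, but they cancel, and no decay of correlations along a boundary is ever used. Comparing the entropies of rows in different geometries is an idea of R. Pavlov \cite{pavlov} and of Marcus and Pavlov \cite{mp-strip}, who worked with strips under stronger assumptions.

We do not treat general hard constraints for $d \geq 3$. There the exponential convergence on cylinders is false (Proposition \ref{even3}). Moreover, we do not resolve the question of whether strongly irreducible SFTs have periodic points when $d\geq 3$ (see \cite{briceno,hochman}).

Sections \ref{prelim} and \ref{mixing} contain the definitions and some elementary estimates. Periodic points are constructed in Section \ref{secPeriodic}, and Section \ref{examples} gives examples. Sections \ref{rep} and \ref{alg} deal with the representation of pressure and with the algorithms.

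\section{Definitions and preliminaries}
\label{prelim}

Let $\Symb$ be a finite alphabet with at most $q$ letters, $q \geq 2$. We write $\sigma_p$ for the shift by $p \in \Z^d$, $x(S)$ for the restriction of a configuration $x$ to $S$, and $\partial S$ for the set of sites outside $S$ that are adjacent to $S$. A \emph{box} is a product of finite intervals of integers. For a box $U$ and $r \in \N$, let $U^r$ be the box obtained by extending each of these intervals by $r$ sites at both ends. For a shift space $X$, let $\Leng_S(X) = \{x(S): x \in X\}$. A point is \emph{periodic} if its orbit is finite.

\subsection{Interactions and pressure}

A \emph{n.n. interaction} $\Phi$ assigns, in a shift-invariant way, a real number to each configuration on a site and an element of $\R \cup \{\infty\}$ to each configuration on an edge. The points in which every edge has finite energy form a n.n. SFT $X = \mathsf{X}(\Phi)$, always assumed to be non-empty.

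Let $W$ be finite and $\delta \in \Leng_{\partial W}(X)$. We denote by $\Lambda_W^\delta$ the probability measure on $\Symb^W$ which gives $w$ a mass proportional to $e^{-\mathcal{E}}$, where $\mathcal{E}$ is the sum of $\Phi$ over the sites and edges of $w\delta$ that meet $W$. If $x \in X$ and $\Lambda_W^{x(\partial W)}(w)>0$, then replacing $x(W)$ by $w$ gives another point of $X$. A measure on $X$ is a \emph{Gibbs measure} if, for every finite $W$, the conditional law of $x(W)$ given $x(\Z^d \setminus W)$ is $\Lambda_W^{x(\partial W)}$. Such a measure is a Markov random field (MRF).

For $x \in X$, let $A_\Phi(x) = -\Phi(x(0)) - \sum_{i=1}^d \Phi(x(\{0,e_i\}))$, and let $\|A_\Phi\|$ be the maximum of $|A_\Phi|$ on $X$. The \emph{pressure} is
\begin{equation}
P(\Phi) = \max_\mu \left(h(\mu) + \int A_\Phi \, d\mu\right),
\end{equation}
where $\mu$ ranges over the stationary measures on $X$. It equals the growth rate of the partition function \cite{ruelle}. The maximizers are the \emph{equilibrium states}. We use the Lanford--Ruelle theorem: every equilibrium state is a Gibbs measure. This requires no mixing assumption on $X$ (see \cite{ruelle} or \cite[Section 3]{meyerovitch}).

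\subsection{Cylinders}

Let $n \geq 3$, $\Z_n = \Z/n\Z$ and $0 \leq j \leq d-1$. The points of $X$ with period $n$ in each of the last $j$ coordinate directions are the admissible configurations on the graph $\Z^{d-j} \times \Z_n^j$. Suppose that there is at least one. Regarding each admissible configuration on a fibre $\Z_n^j$ as a single letter, we obtain a n.n. interaction $\Phi_{n,j}$ on $\Z^{d-j}$. It has at most $q^{n^j}$ letters, and $\|A_{\Phi_{n,j}}\| \leq n^j\|A_\Phi\|$. Its pressure per original site is
\begin{equation}
P_{n,j}(\Phi) := n^{-j}P(\Phi_{n,j}).
\end{equation}
Note that $\Phi_{n,0} = \Phi$ and $\Phi_{n,j+1} = (\Phi_{n,j})_{n,1}$. The interaction $\Phi_{n,d-1}$ is one-dimensional, so
\begin{equation}
P_{n,d-1}(\Phi) = n^{-(d-1)}\log\rho(T_n).
\end{equation}
Here $\rho$ is the spectral radius, and $T_n(a,b) = e^{-\Phi_{n,d-1}(a) - \Phi_{n,d-1}(ab)}$ is the \emph{transfer matrix}.

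\subsection{Two entropy estimates}

We write $H_\mu(S)$ for the Shannon entropy of $x(S)$ under $\mu$. Conditional entropy and mutual information are written $H_\mu(S \mid S')$ and $I_\mu(S;S')$.

\begin{lem}
\label{boxEnt}
If $\mu$ is a stationary Gibbs measure on $\Z^d$ and $B$ is a box, then
\begin{equation}
|B|h(\mu) \leq H_\mu(B) \leq |B|h(\mu) + |\partial B|\log q.
\end{equation}
\end{lem}

\begin{proof}
Tile a large box by $N$ translates of $B$. By the chain rule, its entropy lies between $NH_\mu(B \mid \Z^d \setminus B)$ and $NH_\mu(B)$. By the Markov property, $H_\mu(B \mid \Z^d \setminus B) = H_\mu(B \mid \partial B) \geq H_\mu(B) - |\partial B|\log q$. Divide by $N$ and let the large box grow.
\end{proof}

\begin{lem}
\label{fano}
If two probability measures on $\Symb^S$ are at total variation distance at most $\eta$, then their entropies differ by at most $\log 2 + \eta|S|\log q$.
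\end{lem}

\begin{proof}
Couple them as random variables $Y,Y'$ with $\mathbb{P}(Y \neq Y') \leq \eta$. Then $H(Y) \leq H(Y') + H(Y \mid Y')$, and $H(Y \mid Y') \leq \log 2 + \eta|S|\log q$ by Fano's inequality. The roles of $Y$ and $Y'$ can be exchanged.
\end{proof}

\section{Mixing properties}
\label{mixing}

\subsection{Weak spatial mixing}

\begin{defn}
\label{wsm}
For a n.n. interaction $\Phi$ and $r \in \N$, let $\omega_\Phi(r)$ be the least number such that
\begin{equation}
\left\| \Lambda_{U^r}^{\delta_1}|_U - \Lambda_{U^r}^{\delta_2}|_U \right\|_{\TV} \leq |U|\,\omega_\Phi(r)
\end{equation}
for every box $U$ and all $\delta_1,\delta_2 \in \Leng_{\partial U^r}(X)$. We say that $\Phi$ satisfies \emph{WSM at rate $f$} if $\omega_\Phi \leq f$ and $f(r) \to 0$. It satisfies \emph{exponential WSM} if we can take $f(r) = Ce^{-\alpha r}$ with $\alpha > 0$.
\end{defn}

Call a measure on $\Symb^U$ an \emph{$r$-mixture} if it is an average of measures $\Lambda_{U^r}^{\delta}|_U$ with $\delta \in \Leng_{\partial U^r}(X)$. Any two $r$-mixtures are at distance at most $|U|\omega_\Phi(r)$. The marginal on $U$ of a Gibbs measure is an $r$-mixture, and it remains one after conditioning on sites outside $U^r$. In particular, WSM implies that the Gibbs measure is unique.

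\begin{note}
\label{compare}
Definition \ref{wsm} is the usual total variation form of WSM (see \cite{mos,weitz}), required only for boxes. The definitions in \cite{briceno} compare one configuration on $U$ at a time. Exponential SSM in that sense implies exponential WSM in total variation: reveal the sites of $U$ one by one, coupling the two measures optimally at each step.

The algorithm of \cite{briceno} concerns an equilibrium state $\mu$ whose support satisfies TSSM, and is therefore an SFT, and mixing is assumed only for boundary conditions of positive measure. Whenever $\supp(\mu)$ is an SFT, this reduces to our setting. Pass to a higher block presentation in which $\supp(\mu)$ is n.n., and let $\Phi$ be infinite on the forbidden edges. The pressure does not change, and $\omega_\Phi(r)$ changes only by a constant factor and a constant shift of $r$. So Theorem \ref{algorithm} contains the planar case of that result.
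\end{note}

\subsection{Filling properties}

\begin{defn}
A shift space $X$ has \emph{filling gap} $g:\N \to \N$ if, for every box $U$ with sides of length at most $s$ and all $x,y \in X$, some point of $X$ agrees with $x$ on $U$ and with $y$ outside $U^{g(s)}$.
\end{defn}

For constant $g$ this is the uniform filling property of \cite{rs}, which follows from strong irreducibility. WSM lets us insert most configurations, rather than all of them, so we need a weaker notion. A \emph{segment} is a box in $\Z^2$ with a single row or a single column.

\begin{defn}
A $\Z^2$ shift space $X$ has \emph{majority filling gap} $g$ if the following holds. For every segment $U$ with $|U| \leq s$ and all $x_1,\dots,x_N \in X$, there is $u \in \Symb^U$ such that, for more than $N/2$ indices $i$, some point of $X$ equals $u$ on $U$ and agrees with $x_i$ outside $U^{g(s)}$.

A configuration $v$ on a box $U$ is \emph{insertable} if there is $r$ such that every point of $X$ can be changed inside $U^r$ to a point of $X$ that equals $v$ on $U$.
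\end{defn}

A filling gap is a majority filling gap, and in that case every globally admissible configuration on a box is insertable.

\begin{lem}
\label{wsmFill}
Let $\Phi$ be a n.n. interaction on $\Z^2$ satisfying WSM, with Gibbs measure $\mu$. If $s\,\omega_\Phi(g(s)) < 1/2$ for all $s$, then $X$ has majority filling gap $g$. Every configuration $v$ on a box with $\mu(v)>0$ is insertable.
\end{lem}

\begin{proof}
Let $W = U^{g(s)}$ and $\lambda_i = \Lambda_W^{x_i(\partial W)}|_U$, and choose $u$ at random according to $\lambda_1$. For each $i$, the probability that $\lambda_i(u) = 0$ is at most $\|\lambda_1 - \lambda_i\|_{\TV} < 1/2$. Hence some $u$ has $\lambda_i(u)>0$ for more than $N/2$ indices. For each of them, $x_i$ can be changed inside $W$ so as to equal $u$ on $U$.

For the second claim, let $v$ have shape $U$. Then $\Lambda_{U^r}^\delta(v) \geq \mu(v) - |U|\omega_\Phi(r)$ for every $\delta \in \Leng_{\partial U^r}(X)$, and this is positive when $r$ is large.
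\end{proof}

\section{Periodic points}
\label{secPeriodic}

In a n.n. SFT, admissible changes made inside disjoint, non-adjacent boxes can be made simultaneously, because no edge meets two of the boxes. We can therefore apply majority filling to several translates of a segment within a single point.

\begin{thm}
\label{periodic}
Let $X$ be a non-empty n.n. $\Z^2$ SFT with majority filling gap $g(s) = O(s^{\gamma})$, where $\gamma < 1/2$. For every sufficiently large $n$, $X$ contains a periodic point fixed by $\sigma_{ne_2}$. Given an insertable configuration $v$, for every sufficiently large $n$ this point can be chosen to contain $v$.
\end{thm}

\begin{proof}
Increasing $\gamma$ and $g$, we may assume that $0<\gamma<1/2$ and that there is $s_* \geq 3$ such that $g(s) = \lfloor s^\gamma \rfloor$ and $2g(s) < s$ for all $s > s_*$. Let $n$ be large. We will modify a point of $X$ until it contains a rectangle whose opposite sides are equal.

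\medskip
\noindent
{\bf Step 1: two equal rows.} Consider the segments $[1,n^2] \times \{0\}$ and $[1,n^2] \times \{n\}$. Since $g(n^2) \leq n^{2\gamma} = o(n)$, their enlargements by $g(n^2)$ are disjoint and non-adjacent. Majority filling with $N=2$ gives $x \in X$ with
\begin{equation}
\label{rows}
x(a,0) = x(a,n) \quad \text{for } 1 \leq a \leq n^2.
\end{equation}
Rows $0$ and $n$ will not be changed again.

Let $a_i = in$ for $1 \leq i \leq n$. If $v$ is given, insert a copy of it at $(a_i + \lfloor n/2 \rfloor, \lfloor n/2 \rfloor)$ for each $i<n$. This changes $x$ only in boxes of bounded size. All later changes occur within distance $\sqrt{n}$ of the columns $a_i$, so they do not affect these copies.

\medskip
\noindent
{\bf Step 2: a Cantor set of rows.} We define intervals in generations. Generation $0$ consists of $[1,n-1]$, which has $s_0 = n-1$ elements. Suppose that the intervals of generation $k$ have $s_k > s_*$ elements. Split each of them into two end intervals, with $s_{k+1} = g(s_k)$ elements each, and a non-empty \emph{middle}. The end intervals form generation $k+1$. Stop at the first $D$ with $s_D \leq s_*$.

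We have $1 < \log s_{D-1} \leq \gamma^{D-1}\log n$, and therefore
\begin{equation}
\label{depth}
2^D \leq 2(\log n)^\theta, \qquad \text{where } \theta = \frac{\log 2}{\log(1/\gamma)} < 1.
\end{equation}
Fewer than $2^D$ intervals are split, and the middles cover all but at most $s_*2^D$ elements of $[1,n-1]$.

\medskip
\noindent
{\bf Step 3: making the columns agree on the middles.} Initially, declare all indices $i \in \{1,\dots,n\}$ \emph{active}. Go through the split intervals in order of generation. Let $J$ be one of them, of generation $k$ and with middle $M$. The enlargement of the segment $\{a_i\} \times M$ by $g(s_k)$ is exactly
\begin{equation}
[a_i - g(s_k), a_i + g(s_k)] \times J.
\end{equation}
For different $i$, these boxes are disjoint and non-adjacent. By majority filling, we can change $x$ inside them so that more than half of the active indices see the same configuration on $\{a_i\} \times M$. Only those indices remain active. This operation changes only rows in $J$, and $J$ is disjoint from all the middles treated before. So the agreements already obtained are preserved.

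\medskip
\noindent
{\bf Step 4: two equal columns.} At the end there are at least $n2^{-2^D}$ active indices, and their columns agree on all the middles. By \eqref{rows}, these columns show at most $q^{s_*2^D+1}$ different configurations on the rows $[0,n]$. By \eqref{depth},
\begin{equation}
2^{2^D} q^{s_*2^D+1} = e^{O((\log n)^\theta)} < n
\end{equation}
for large $n$. Hence there are active indices $i<j$ such that $x(a_i,b) = x(a_j,b)$ for all $0 \leq b \leq n$.

The rectangle $[a_i,a_j] \times [0,n]$ now has equal opposite sides. Repeat $x([a_i,a_j-1] \times [0,n-1])$ periodically. Every edge of the resulting point is a copy of an edge of $x$, so this point belongs to $X$. It is fixed by $\sigma_{ne_2}$ and contains $v$.
\end{proof}

\begin{cor}
\label{perCor}
\
\begin{enumerate}
\item Let $\Phi$ be a n.n. interaction on $\Z^2$ satisfying WSM at rate $O(r^{-\beta})$ with $\beta>2$. Then $\mathsf{X}(\Phi)$ has a periodic point fixed by $\sigma_{ne_2}$ for every sufficiently large $n$. The closure of its periodic points contains the support of the Gibbs measure.
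\item A non-empty $\Z^2$ SFT with filling gap $O(s^\gamma)$, $\gamma<1/2$, has dense periodic points.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, Lemma \ref{wsmFill} gives a majority filling gap $O(s^{1/\beta})$. In the second, pass to a n.n. higher block presentation, which preserves the bound $O(s^\gamma)$. In both cases, apply Theorem \ref{periodic}.
\end{proof}

\begin{rem}
We do not know whether the exponent $1/2$ is optimal. The finite type assumption cannot be dropped, since there are strongly irreducible $\Z^2$ shift spaces without periodic points \cite{hochman}.
\end{rem}

\section{Examples}
\label{examples}

\subsection{WSM without TSSM}

Consider the subgraphs of $\Z^2$ in which every vertex has even degree. Record at each site which of its four edges are present, and require adjacent sites to agree about their common edge. Let $\Phi^{\mathrm{ev}}$ be the interaction that is zero on allowed configurations and infinite on the others. Recall that TSSM asks for a distance beyond which any two configurations $u,v$, each compatible with a third configuration $s$, are jointly compatible with $s$.

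\begin{prop}
\label{even2}
We have $\omega_{\Phi^{\mathrm{ev}}}(r) = 0$ for all $r \geq 1$. However, $\mathsf{X}(\Phi^{\mathrm{ev}})$ does not satisfy TSSM, and no MRF with this support satisfies SSM.
\end{prop}

\begin{proof}
Fix an admissible boundary condition for $U^r$, and any choice of the edges meeting $U$ that gives even degree to each site of $U$. It remains to choose edges inside $U^r \setminus U$ so that the degrees have prescribed parities, whose sum is even. Since $U^r \setminus U$ is connected, the number of solutions is a positive constant. So the marginal on $U$ is uniform, whatever the boundary condition is.

Now leave all the sites of $[-k,k] \times \{-1,1\}$ without edges. Along $[-k,k] \times \{0\}$ the horizontal edges are then all present or all absent, and both cases extend to points. Thus the letter at one end determines the letters along the whole segment. As $k$ is arbitrary, this contradicts both TSSM and SSM.
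\end{proof}

The same kind of obstruction is found in \cite{briceno} for proper $4$-colourings. Theorem \ref{algorithm} shows that it is irrelevant for computing the pressure. For $4$-colourings, exponential WSM (which we do not prove here) is all that is needed.

\subsection{An obstruction in dimension three}

\begin{prop}
\label{even3}
There is a n.n. interaction $\Phi$ on $\Z^3$ with a fixed point and with $\omega_\Phi(r) = 0$ for all $r \geq 1$, such that $P_{n,2}(\Phi) - P(\Phi) = n^{-2}\log 2$ for all $n \geq 3$.
\end{prop}

\begin{proof}
Put an independent copy of $\Phi^{\mathrm{ev}}$ on each plane $\{a\} \times \Z^2$. Proposition \ref{even2} gives $\omega_\Phi(r)=0$. A connected graph with $N_0$ vertices and $N_1$ edges has $2^{N_1-N_0+1}$ even subgraphs. Hence $P(\Phi) = \log 2$, while the torus $\Z_n^2$ has $2^{n^2+1}$ even subgraphs.
\end{proof}

\section{Pressure representation}
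\label{rep}

We first show that, in any dimension, making \emph{one} direction periodic has little effect on the pressure.

\begin{thm}
\label{closing}
Let $\Phi$ be a n.n. interaction on $\Z^d$, $d \geq 2$. Let $n \geq 8$, and suppose that some point of $X$ is fixed by $\sigma_{ne_d}$. Put $r = \lfloor n/4 \rfloor - 1$. Then, for every integer $m \geq n^2$,
\begin{equation}
\left|P_{n,1}(\Phi) - P(\Phi)\right| \leq \frac{6d\log q}{\sqrt{m}} + \left(2n^2m^{d-1}\log q + 2^{d+1}\|A_\Phi\|\right)\omega_\Phi(r).
\end{equation}
\end{thm}

\begin{proof}
Let $\mu$ be an equilibrium state for $\Phi$, and $\nu$ an equilibrium state for $\Phi_{n,1}$. Both are Gibbs measures. We regard $\nu$ as a measure on configurations on the cylinder $\Z^{d-1} \times \Z_n$, and $h(\nu)$ denotes its entropy per fibre.

Let $Q = [1,m]^{d-1}$ and $V = |Q| = m^{d-1}$. For a set $J$ of heights, write $R_J = Q \times J$, and abbreviate $R_{\{j\}}$ to $R_j$. Put
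\begin{equation}
b = |\partial Q|\log q \leq \frac{2dV\log q}{m}, \qquad E = \log 2 + (nV)^2\omega_\Phi(r)\log q,
\end{equation}
where $\partial Q$ is taken in $\Z^{d-1}$. Lemma \ref{fano} gives the following two facts for every box $U$ with $|U| \leq nV$.
\begin{itemize}
\item[(a)] On any subset of $U$, the entropies of two $r$-mixtures differ by at most $E$.
\item[(b)] If $S$ is finite and disjoint from $U^r$, then $I_\mu(U;S) \leq E$.
\end{itemize}
The second follows from the first, because conditioning $\mu$ on any value of $x(S)$ gives an $r$-mixture on $U$.

\medskip
\noindent
{\bf Step 1: the entropy of a slab.} Let $\eta_j = H_\mu(R_{[0,j]})$ for $j \geq 0$. For $j \geq 1$, let
\begin{equation}
\Delta_j = \eta_j - \eta_{j-1} = H_\mu(R_0 \mid R_{[-j,-1]}).
\end{equation}
We claim that, for all $j \geq 1$,
\begin{equation}
\label{slab}
0 \leq \Delta_j - Vh(\mu) \leq E + \frac{5dV\log q}{\sqrt{m}}.
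\end{equation}
The sequence $\Delta_j$ is non-increasing, and its limit is $\lim_j \eta_j/(j+1)$. By Lemma \ref{boxEnt}, this limit is at least $Vh(\mu)$. So it remains to bound $\Delta_1$ from above.

Let $K = \lceil \sqrt{m}\, \rceil \geq n$ and $S = \partial Q \times [-K+1,-2]$. The boundary of the box $R_{[-K+1,-2]}$ is $R_{-1} \cup R_{-K} \cup S$. By the Markov property,
\begin{align}
\Delta_K &\geq H_\mu(R_0 \mid R_{[-K,-1]} \cup S) = H_\mu(R_0 \mid R_{-1} \cup R_{-K} \cup S) \\
&\geq H_\mu(R_0 \mid R_{-1} \cup R_{-K}) - Kb \nonumber\\
&\geq \Delta_1 - I_\mu(R_{[-1,0]};R_{-K}) - Kb. \nonumber
\end{align}
Since $K \geq r+2$, the mutual information is at most $E$ by (b). On the other hand, monotonicity and Lemma \ref{boxEnt} give
\begin{equation}
\Delta_K \leq \frac{\eta_{K-1}}{K} \leq Vh(\mu) + \frac{2V\log q}{K} + b.
\end{equation}
Therefore $\Delta_1 - Vh(\mu) \leq E + (K+1)b + 2V(\log q)/K$. As $K+1 \leq 2\sqrt{m}$ and $4d+2 \leq 5d$, this proves \eqref{slab}.

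\medskip
\noindent
{\bf Step 2: cutting the cylinder into two arcs.} Let $k = \lfloor n/2 \rfloor$ and $S' = \partial Q \times \Z_n$, and identify the heights $0$ and $n$. Under $\nu$, the configurations on $R_{[1,k-1]}$ and $R_{[k+1,n-1]}$ are independent given the configuration on $R_{\{0,k\}} \cup S'$. Hence
\begin{equation}
H_\nu(R_{\Z_n} \mid S') = H_\nu(R_{[0,k]} \mid S') + H_\nu(R_{[k,n]} \mid S') - H_\nu(R_{\{0,k\}} \mid S').
\end{equation}
Removing the conditioning increases each of the four terms by an amount between $0$ and $nb$. Also, Lemma \ref{boxEnt} applied to $\Phi_{n,1}$ gives $0 \leq H_\nu(R_{\Z_n}) - Vh(\nu) \leq nb$. Thus
\begin{equation}
\label{arcs}
\left|Vh(\nu) - H_\nu(R_{[0,k]}) - H_\nu(R_{[k,n]}) + H_\nu(R_{\{0,k\}})\right| \leq 3nb.
\end{equation}

\medskip
\noindent
{\bf Step 3: comparing the arcs with slabs.} Let $U$ be $R_{[0,k]}$ or $R_{[k,n]}$. The height of $U^r$ is at most $\lceil n/2 \rceil + 1 + 2r \leq n-1$, so $U^r$ embeds in the cylinder as an induced subgraph. The conditional law of $\nu$ on $U^r$, given the rest of the cylinder, is $\Lambda_{U^r}^\delta$, where $\delta$ is read from the periodic lift of the configuration to $\Z^d$. This lift belongs to $X$. Hence the marginal of $\nu$ on $U$ is an $r$-mixture, as is that of $\mu$.

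By (a), the three entropies in \eqref{arcs} are within $E$ of $\eta_k$, $\eta_{n-k}$ and $H_\mu(R_{\{0,k\}})$, respectively. Since $k>r$, fact (b) shows that the last of these is within $E$ of $2\eta_0$. Therefore
\begin{equation}
\left|Vh(\nu) - (\eta_k - \eta_0) - (\eta_{n-k} - \eta_0)\right| \leq 3nb + 4E.
\end{equation}
The two differences together form a sum of $n$ terms $\Delta_j$. Applying \eqref{slab} and dividing by $nV$,
\begin{align}
\label{entropyGap}
\left|\frac{h(\nu)}{n} - h(\mu)\right| &\leq \frac{3b + 2E}{V} + \frac{5d\log q}{\sqrt{m}} \\
&\leq \frac{(6d+2)\log q}{m} + \frac{5d\log q}{\sqrt{m}} + 2n^2V\omega_\Phi(r)\log q \nonumber\\
&\leq \frac{6d\log q}{\sqrt{m}} + 2n^2V\omega_\Phi(r)\log q. \nonumber
\end{align}
Here we used $V \geq m$ and $\sqrt{m} \geq 8$.

\medskip
\noindent
{\bf Step 4: the energy.} The function $A_\Phi$ depends only on the box $\{0,1\}^d$. As in Step 3, the marginals of $\nu$ and $\mu$ on any translate of this box are $r$-mixtures, so they are at distance at most $2^d\omega_\Phi(r)$. Since $A_{\Phi_{n,1}} = \sum_{t=0}^{n-1} A_\Phi \circ \sigma_{te_d}$,
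\begin{equation}
\left|\frac{1}{n}\int A_{\Phi_{n,1}}\,d\nu - \int A_\Phi\,d\mu\right| \leq 2^{d+1}\|A_\Phi\|\,\omega_\Phi(r).
\end{equation}
Adding this to \eqref{entropyGap} finishes the proof.
\end{proof}

\subsection{The plane}

In $\Z^2$, one periodic direction already gives a one-dimensional system, and Section \ref{secPeriodic} shows that this system is non-empty.

\begin{thm}
\label{planeRep}
Let $\Phi$ be a n.n. interaction on $\Z^2$ satisfying WSM at rate $Ce^{-\alpha r}$. Then $\rho(T_n)>0$ for all sufficiently large $n$, and
\begin{equation}
\left|\frac{1}{n}\log\rho(T_n) - P(\Phi)\right| = O\left(e^{-\alpha n/16}\right).
\end{equation}
\end{thm}

\begin{proof}
By Corollary \ref{perCor}, for all large $n$ some point of $X$ is fixed by $\sigma_{ne_2}$. Apply Theorem \ref{closing} with $m = \lceil e^{\alpha r/2} \rceil$, which exceeds $n^2$ when $n$ is large. The error is $O(e^{-\alpha r/4} + n^2e^{-\alpha r/2})$, and $r \geq n/4-2$.
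\end{proof}

\begin{rem}
If the rate is $O(r^{-\beta})$ with $\beta>5$, the choice $m = \lceil n^{2(\beta-2)/3} \rceil$ gives the error $O(n^{-(\beta-2)/3})$.
\end{rem}

\subsection{Monotone interactions}

For $d \geq 3$ we would like to apply Theorem \ref{closing} repeatedly. Proposition \ref{even3} shows that this can fail, because WSM need not pass to cylinders. It does pass to them under monotonicity.

\begin{defn}
A n.n. interaction $\Phi$ on $\Z^d$ is \emph{monotone} if there are two total orders on $\Symb$, used at the even and at the odd sites respectively, such that all configurations $u,v$ on a common edge satisfy
\begin{equation}
\label{lattice}
e^{-\Phi(u \vee v)}e^{-\Phi(u \wedge v)} \geq e^{-\Phi(u)}e^{-\Phi(v)}.
\end{equation}
Here $\vee$ and $\wedge$ denote the site-wise maximum and minimum.
\end{defn}

Examples are the ferromagnetic Ising model in any field, the Widom--Rowlinson model, and the hard-core model (with opposite orders on the two sublattices). We use Holley's inequality \cite{holley}, which also holds for measures with zeros \cite{ad}: if two probability measures on a finite distributive lattice satisfy $\lambda(u \wedge v)\lambda'(u \vee v) \geq \lambda(u)\lambda'(v)$ for all $u,v$, then they have a coupling $(Y,Y')$ with $Y \leq Y'$.

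\begin{lem}
\label{monoLem}
Let $\Phi$ be monotone, let $n \geq 8$ be even, and put $r = \lfloor n/4 \rfloor - 1$. Then $X$ has a point with period $n$ in all coordinate directions, and for $0 \leq j \leq d-1$,
\begin{equation}
\omega_{\Phi_{n,j}}(r) \leq 2qn^j\omega_\Phi(r).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lattice}, $X$ is closed under $\vee$. Being compact, it has a largest point, which is fixed by all even translations. This proves the first claim.

Let $U$ be a box in $\Z^{d-j}$, and let $x_1,x_2$ be admissible configurations on $\Z^{d-j} \times \Z_n^j$. Then $x_3 = x_1 \vee x_2$ is admissible too. Let $\lambda_i$ be the Gibbs distribution on $U^r \times \Z_n^j$ with boundary condition taken from $x_i$. For $i=1,2$, \eqref{lattice} and Holley's inequality give a coupling $(Y,Y')$ of $\lambda_i$ and $\lambda_3$ with $Y \leq Y'$.

Fix a site $p \in U \times \Z_n^j$. The cube $\{p\}^r$ embeds in $U^r \times \Z_n^j$ as an induced subgraph. So the laws of $Y(p)$ and $Y'(p)$ are both $r$-mixtures for $\Phi$, and they are at distance at most $\omega_\Phi(r)$. Identify the letters at $p$ with their ranks, which lie in $\{1,\dots,q\}$. Then
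\begin{equation}
\mathbb{P}(Y(p) \neq Y'(p)) \leq \mathbb{E}\,Y'(p) - \mathbb{E}\,Y(p) \leq q\,\omega_\Phi(r).
\end{equation}
Summing over the $n^j|U|$ sites $p$ bounds the distance between $\lambda_i$ and $\lambda_3$ on $U \times \Z_n^j$. The triangle inequality finishes the proof.
\end{proof}

\begin{thm}
\label{monoRep}
Let $\Phi$ be a monotone n.n. interaction on $\Z^d$, $d \geq 2$, satisfying WSM at rate $Ce^{-\alpha r}$. Then, along even $n$,
\begin{equation}
\left|n^{-(d-1)}\log\rho(T_n) - P(\Phi)\right| = O\left(e^{-\alpha n/(8d)}\right).
\end{equation}
\end{thm}

\begin{proof}
For $0 \leq j \leq d-2$, apply Theorem \ref{closing} to $\Phi_{n,j}$ and divide by $n^j$. By Lemma \ref{monoLem},
\begin{equation}
\left|P_{n,j+1}(\Phi) - P_{n,j}(\Phi)\right| = O\left(m^{-1/2} + n^{d}m^{d-1}e^{-\alpha r}\right).
\end{equation}
Take $m = \lceil e^{\alpha r/d} \rceil$ and sum over $j$.
\end{proof}

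\section{Algorithmic implications}
\label{alg}

We assume that the finite values of $\Phi$ can be computed to within $\epsilon$ in time $\mathrm{poly}(1/\epsilon)$. The interaction is fixed, and the algorithm may depend on it and on its mixing constants.

\begin{thm}
\label{algorithm}
Let $\Phi$ be a n.n. interaction on $\Z^d$ satisfying exponential WSM.
\begin{enumerate}
\item If $d=2$, there is a deterministic algorithm that computes $P(\Phi)$ to within $\epsilon$ in time $\mathrm{poly}(1/\epsilon)$.
\item If $d \geq 3$ and $\Phi$ is monotone, there is a deterministic algorithm that does so in time $e^{O((\log(1/\epsilon))^{d-1})}$.
\end{enumerate}
\end{thm}

\begin{proof}
The algorithm is as follows.
\begin{enumerate}
\item Choose an even $n = O(\log(1/\epsilon))$ such that $n^{-(d-1)}\log\rho(T_n)$ is within $\epsilon/3$ of $P(\Phi)$. This is possible by Theorem \ref{planeRep} or Theorem \ref{monoRep}.
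\item Replace each non-zero weight $e^{-\Phi}$, on sites and on edges, by a rational number within a factor $e^{\epsilon/(3d+3)}$ of it. Each entry of $T_n$ is a product of $(d+1)n^{d-1}$ weights, so $n^{-(d-1)}\log\rho(T_n)$ changes by at most $\epsilon/3$.
\item Decompose the resulting matrix into irreducible components, discarding those with no cycle. Its spectral radius is the largest spectral radius of a component.
\item For each component $T$, compute the sum $\Sigma_N$ of the entries of $T^N$, with $N$ as specified below. Output the largest of the numbers $(\log \Sigma_N)/(Nn^{d-1})$.
\end{enumerate}

A component $T$ has $M \leq q^{n^{d-1}}$ rows, and its non-zero entries lie in $[1/w,w]$ for some $w = e^{O(n^{d-1})}$. Let $\xi$ be its positive right eigenvector. If $T(a,b)>0$, then $\xi(b) \leq w\rho(T)\xi(a) \leq Mw^2\xi(a)$. So the ratio of any two entries of $\xi$ is at most $(Mw^2)^M$. Comparing the all-ones vector with $\xi$ gives
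\begin{equation}
\left|\log \Sigma_N - N\log\rho(T)\right| \leq \log M + M\log(Mw^2).
\end{equation}
Hence some $N = e^{O(n^{d-1})}/\epsilon$ makes the error in the last step less than $\epsilon/3$, including the error in evaluating the logarithm. Computing $\Sigma_N$ takes $N$ matrix-vector products in exact rational arithmetic. The total time is $e^{O(n^{d-1})}\,\mathrm{poly}(1/\epsilon)$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{algorithm}, the entropy $h(\mu)$ of the unique Gibbs measure $\mu$ can be approximated within the same time bounds.
\end{cor}

\begin{proof}
We have $h(\mu) = P(\Phi) - \int A_\Phi\,d\mu$. Fix a periodic point $z \in X$, given by Corollary \ref{perCor} or Lemma \ref{monoLem}, and let $W = (\{0,1\}^d)^r$. The integral is within $2^{d+1}\|A_\Phi\|\omega_\Phi(r)$ of the mean of $A_\Phi$ under $\Lambda_W^{z(\partial W)}$. For $r = O(\log(1/\epsilon))$, this mean can be computed one layer at a time in time $e^{O(r^{d-1})}\,\mathrm{poly}(1/\epsilon)$.
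\end{proof}

\end{document}
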